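\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\de{\partial}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\e{\mathfrak{e}}
\def\m{\mathfrak{m}}
\def\P{\mathcal{P}}
\def\slq{\mathfrak{sl}_4}
\def\glq{\mathfrak{gl}_4}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}

\title{Irreducible characters and de Rham complexes of $E(4,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characters of all irreducible finite modules over the exceptional Lie superalgebra $E(4,4)$, the composition factors of all its Verma modules, and the homology of its exceptional de Rham complexes. We also show that, under its subalgebra $E(1,6)$, the Lie superalgebra $E(4,4)$ is a non-split extension of two irreducible modules. This settles two problems raised by N.\ Cantarini, F.\ Caselli and V.\ Kac.
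\end{abstract}
\maketitle

\section{Introduction}
Among the simple linearly compact Lie superalgebras there are five exceptional ones: $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$ and $E(5,10)$ \cite{K}. An irreducible finite module over any of them is a quotient of a Verma module, so its character is hard to find only if this Verma module is degenerate, i.e., reducible. Degenerate Verma modules line up in infinite complexes, and the way from their list to the irreducible characters goes through the homology of these complexes. Kac and Rudakov carried out this programme for $E(3,6)$ \cite{KR1}. For $E(1,6)$ the degenerate modules were found in \cite{BKL} and part of the homology in \cite{B}. For the degenerate modules over $E(5,10)$ and $E(3,8)$ see \cite{KR2,CCK2,CCK6}.

The Lie superalgebra $E(4,4)$ differs from the other four because its component of degree zero is not a reductive Lie algebra. Its degenerate Verma modules and their morphisms were classified only recently \cite{CCK5}, by a degree by degree analysis of singular vectors, completed on a computer. That paper leaves open the computation of the cohomology of the resulting complexes. A second problem comes from \cite{CCK4}, where $E(1,6)$ is embedded in $E(5,10)$ and in $E(4,4)$, but only the first of the two algebras is decomposed under $E(1,6)$.

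We solve both problems. We give closed formulas for the characters of the irreducible quotients of all degenerate Verma modules over $E(4,4)$ (Theorem \ref{characters}). We show that each of these Verma modules has between two and five composition factors, all distinct, and we list them (Theorem \ref{factors}). We then find the image of every morphism between Verma modules (Theorem \ref{morphisms}). This determines the composition factors of the homology of any complex of Verma modules, in particular of those in \cite{CCK5}. The answer is governed by a family $A_t$, $t\in\C$, of irreducible modules of rank $8$ over $\C[\de_1,\dots,\de_4]$, which deforms the coadjoint module $A_1$. The homology of the de Rham complexes is built from the modules $A_t$ and the trivial module (Theorem \ref{homology}).

Finally, we prove that $E(1,6)$ is the only non-zero proper closed $E(1,6)$-submodule of $E(4,4)$ (Theorem \ref{branching}).

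The classification in \cite{CCK5} is not used. Our method yields it again, without a computer. As in \cite{CCK5}, we rely on Rudakov's theorems \cite{R1,R2} and on Serganova's results on $\hat{\mathfrak p}(4)$ \cite{S}, and we use the duality functor of \cite{CCK1,CCK3}. Lemma \ref{descent} imitates Kac's irreducibility criterion for induced modules \cite{K2}, and Lemma \ref{bound} is an elementary form of the geometric induction of Penkov and Serganova. The character formulas were suggested by Tate resolutions on $\mathbb P^3$ \cite{EFS}.

\section{The Lie superalgebra $E(4,4)$ and its Verma modules}\label{prelim}
We work over $\C$. Modules are considered up to reversal of parity, and morphisms may be even or odd.

Let $W(4)$ be the Lie algebra of formal vector fields in $x_1,\dots,x_4$, let $S(4)$ be its subalgebra of divergence-free fields, and write $\de_i=\de/\de x_i$ and $d_i=dx_i$. The Lie superalgebra $L=E(4,4)$ has even part $W(4)$, and its odd part is the space of formal $1$-forms. The brackets involving odd elements are
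\[
[X,\omega]=\mathcal L_X\omega-\tfrac12\diver(X)\,\omega,\qquad [\omega,\omega']=d\omega\wedge\omega'+\omega\wedge d\omega',
\]
where $3$-forms are identified with vector fields by means of the standard volume form \cite{CK}. Thus the closed $1$-forms make up an abelian subalgebra, normalized by $S(4)$. For $X=\sum X_k\de_k$ we have
\begin{equation}\label{withd}
[X,d_i]=dX_i-\tfrac12\diver(X)\,d_i,\qquad [\omega,d_i]=d\omega\wedge d_i.
\end{equation}
The vector field $[\omega,d_i]$ is divergence-free and has no $\de_i$-component.

The eigenspaces of $C=\sum x_i\de_i$ give the principal grading $L=\prod_{j\geq-1}L_j$. The subalgebra $L_{-1}=\langle\de_i,d_i\rangle$ is abelian. The subalgebra $\g=L_0\cong\hat{\mathfrak p}(4)$ is spanned by $\glq=\langle x_i\de_j\rangle$ and the odd elements
\[
a_{ij}=x_id_j-x_jd_i,\qquad b_{ij}=x_id_j+x_jd_i.
\]
Let $F(a,b,c)$ be the irreducible $\slq$-module of highest weight $(a,b,c)$, and let $V=F(1,0,0)=\langle x_1,\dots,x_4\rangle$. Then $\langle d_i\rangle\cong V$ and $\langle\de_i\rangle\cong V^*$. We call a non-zero weight vector of a $\g$-module \emph{primitive} if it is killed by all $b_{ij}$ and by all $x_i\de_j$ with $i<j$. The following facts are taken from \cite{S} and \cite[\S3]{CCK5}.

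\begin{proposition}\label{gmod}
The finite-dimensional irreducible $\g$-modules are the modules $W_t(a,b,c)$, with $t\in\C$ and $a,b,c\in\Z_{\geq0}$. Here $C$ acts as $t$, and there is a primitive vector of weight $(a,b,c)$. The only isomorphisms among them are $W_t(0,0,0)\cong W_t(0,1,0)$ for $t\neq0$. Moreover:
\begin{itemize}
\item[a)] If $(a,b,c)\neq(0,0,0)$ and $W_t(a,b,c)$ has a primitive vector $z$ of another weight, then $t\neq0$, $a=c=0$, and this weight is $(0,b-1,0)$. If in addition $b=2$, then $a_{12}z\neq0$.
\item[b)] $W_0(0,0,0)=\C$ and $W_0(2,0,0)=\g/\C C$. For all other pairs $(a,t)$ with $a\geq1$ we have $W_t(a,0,0)\cong S^{a-1}V\otimes(V\oplus V^*)$ over $\slq$. The action of $\g$ on $W_t(1,0,0)$ depends polynomially on $t$, and $W_{-1}(1,0,0)=L_{-1}$.
\item[c)] The dual of $W_{-t}(a,0,0)$ is $W_t(1,0,0)$ if $a=1$, $W_t(0,1,0)$ if $a=2$, and $W_t(0,0,a-2)$ if $a\geq3$.
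\end{itemize}
\end{proposition}

The last claim of a) is read off as follows. For $t\neq0$ the Kac module $K_t(0,1,0)$, with generator $z$, is the direct sum of $W_t(0,2,0)$ and a module with factors $W_t(0,1,0)$ and $W_t(2,0,0)$ \cite[\S3]{CCK5}. The second summand does not contain $F(0,2,0)$, so the non-zero vector $a_{12}z$ lies in the first.

Let $R=\C[\de_1,\dots,\de_4]$ and $\m=(\de_1,\dots,\de_4)\subset R$. Let $\P$ be the category of \emph{finite} $L$-modules. These are the continuous discrete modules which are finitely generated over $R$ and on which $C$ is diagonalizable. We write $X_s$ for the eigenspace of $C$ with eigenvalue $s$, and $\rk X$ for the rank of $X$ over $R$.

For a finite-dimensional $\g$-module $W$ on which $C$ is a scalar, let
\[
M(W)=U(L)\otimes_{U(L_{\geq0})}W=\Lambda(d_1,\dots,d_4)\otimes R\otimes W,
\]
where $L_{>0}$ acts on $W$ by zero. If $W$ is irreducible, $M(W)$ is called a \emph{Verma module}. It then has a unique maximal submodule $\Rad M(W)$, with quotient $I(W)$, its \emph{head}. The modules $I(W)$ are all the irreducible objects of $\P$. We write $M_t(a,b,c)=M(W_t(a,b,c))$ and abbreviate
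\begin{gather*}
M_t(a)=M_t(a,0,0)\ \ (a\geq1),\qquad M_0(0)=M_0(0,0,0),\\
M'_t(2)=M_t(0,1,0),\qquad M'_t(a)=M_t(0,0,a-2)\ \ (a\geq3).
\end{gather*}
The heads of $M_t(a)$ and $M'_t(a)$ are denoted by $I_t(a)$ and $I'_t(a)$, and we put
\[
A_t=I_t(1),\qquad B_t=I_t(2).
\]

We use the same symbol for an $\slq$-module and its character, and we set $v=V+V^*$. For $X\in\P$ let
\[
\ch X=\sum_sX_s\,q^s,\qquad \chi(X)=\varepsilon\cdot\ch X,\qquad\text{where}\quad \varepsilon=\frac1{\ch R}=\sum_{j=0}^4(-1)^j\Lambda^jV^*q^{-j}.
\]
Thus $\chi(\C)=\varepsilon$. We have $\ch X\leq\ch R\cdot\ch(X/\m X)$, with equality if and only if $X$ is free over $R$. In particular
\begin{equation}\label{chiM}
\chi(M(W))=\ch W\cdot\sum_{j=0}^4\Lambda^jV\,q^{-j}.
\end{equation}

\begin{theorem}[Rudakov \cite{R1,R2}]\label{rudakov}
Let $F$ be a finite-dimensional irreducible $\slq$-module.
\begin{itemize}
\item[a)] Let $N(F,s)=R\otimes F$ be the $W(4)$-module induced from $F$ with $C$ acting as $s$, and let $P(F,s)$ be its irreducible quotient. Then $N(F,s)$ is irreducible unless $(F,s)=(\Lambda^jV^*,-j)$ with $0\leq j\leq3$. In that case it has two factors, $P(\Lambda^jV^*,-j)$ and $P(\Lambda^{j+1}V^*,-j-1)$. Every non-trivial $P(F,s)$ has positive rank.
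\item[b)] Consider the vectors killed by $S(4)\cap L_{>0}$ in the induced $S(4)$-module $R\otimes F$. If the highest weight of $F$ is neither zero nor fundamental, they all lie in $F$. If $F=\Lambda^2V$, they form the sum of $F$ and the copy of $V$ in $\langle\de_i\rangle\otimes F$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{test}
Every $X\in\P$ has finite length, and $\C$ is the only irreducible module of rank $0$. Let $W$ be an irreducible $\g$-module on which $C$ acts as $s$, and let $F\subset W$ be an irreducible $\slq$-submodule. Assume that $(F,s)\neq(\Lambda^jV^*,-j)$ for $1\leq j\leq4$. Then the multiplicity of $I(W)$ in $X$ is at most the coefficient of $Fq^s$ in $\ch(X/\m X)$.
\end{lemma}
\begin{proof}
Filter $X$ by the $W(4)$-submodules $R\sum_{k\geq0}X_{r+k}$. After refinement, the successive quotients are quotients of modules $N(F',r)$, one for each term $F'q^r$ of $\ch(X/\m X)$. Now $P(F,s)$ is a $W(4)$-factor of $I(W)$. By Theorem \ref{rudakov}a) it occurs in $N(F',r)$ only for $(F',r)=(F,s)$, and then once. Finally, a module of rank $0$ has only trivial $W(4)$-factors, so it is finite-dimensional, and the simple algebra $L$ acts on it by zero.
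\end{proof}

For $I(W)=\C$, $B_s$, $A_s$ $(s\neq-3)$ and $A_{-3}$ we shall apply the lemma with $F=\C$, $S^2V$, $V$ and $V^*$ respectively.

Next we recall the duality of \cite{CCK1,CCK3}, with a proof of the properties we need. If $f$ is a character, $f^*$ is obtained from it by dualizing the $\slq$-modules and inverting $q$.

\begin{proposition}\label{duality}
The space $X^\vee=\Hom_R(X,R)$ is an object of $\P$, functorially in $X\in\P$. If $X$ is free over $R$, then $X^{\vee\vee}\cong X$ and $\chi(X^\vee)=q^{-4}\chi(X)^*$. Moreover, $M(W)^\vee\cong M(W^*)$.
\end{proposition}
\begin{proof}
For $e\in L_{-1}$ and $\lambda\in\C^4$ let $e_\lambda=\exp(\sum\lambda_ix_i)e\in L$. This element acts on each vector of $X$ polynomially in $\lambda$, and $[\de_i,e_\lambda]=\lambda_ie_\lambda$. View $\phi\in X^\vee$ as a polynomial family of functionals $\phi_\mu$, $\mu\in\C^4$, with $\phi_\mu\circ\de_i=\mu_i\phi_\mu$, and set
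\[
(e_\lambda\phi)_\mu=-(-1)^{p(e)p(\phi)}\phi_{\mu+\lambda}\circ e_\lambda.
\]
The bracket $[e_\lambda,e'_{\lambda'}]$ is a combination of elements $e''_{\lambda+\lambda'}$, so this defines an action of $L$. Evaluation at $-\mu$ gives a morphism $X\to X^{\vee\vee}$, which is bijective for free $X$. Differentiating in $\lambda$, we get
\begin{equation}\label{dualaction}
((x_ie)\phi)_\mu(m)=-(-1)^{p(e)p(\phi)}\Big(\phi_\mu\big((x_ie)m\big)+\frac{\de}{\de\mu_i}\phi_\mu(em)\Big).
\end{equation}
Hence, if $X$ is free on a $\glq$-submodule $G$, then $X^\vee$ is free on $G^*$, with $x_i\de_j$ shifted by $-\delta_{ij}$. This gives the formula for $\chi(X^\vee)$.

Let $X=M(W)$ and $\Delta=d_1d_2d_3d_4\in U(L)$. Consider those $\phi$ which are constant on $\Delta W$ and vanish on $\Lambda^j(d_1,\dots,d_4)\otimes W$ for $j<4$. They form the component of highest degree of $X^\vee$, and they generate $X^\vee$ over $U(L_{-1})$. For $w\in W$ we have $(x_i\de_j)\Delta w=\Delta(x_i\de_j-\delta_{ij})w$. Also $(x_id_j)\Delta w\equiv\Delta(x_id_j)w$ modulo terms of degree $3$ in the $d_k$. So by \eqref{dualaction} these $\phi$ form the $\g$-module $W^*$. The resulting surjection $M(W^*)\to X^\vee$ is bijective, since both sides are free of the same rank.
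\end{proof}

Thus $M_t(1)^\vee\cong M_{-t}(1)$, $M_0(0)^\vee\cong M_0(0)$, and $M_t(a)^\vee\cong M'_{-t}(a)$ for $a\geq2$. If $N$ is a submodule of $X$, then $N^\perp=(X/N)^\vee$ is a submodule of $X^\vee$ of rank $\rk X-\rk N$.

\begin{corollary}\label{socle}
If $W$ is irreducible and non-trivial, then $M(W)$ has an irreducible socle, of the same rank as $I(W^*)$.
\end{corollary}
\begin{proof}
The submodule $S=(\Rad M(W^*))^\perp$ of $M(W)$ has rank $\rk I(W^*)>0$. Let $N\subset M(W)$ be a non-zero submodule. Then $N^\perp$ is a proper submodule of $M(W^*)$, so $N^{\perp\perp}\supset S$. As $N$ and $N^{\perp\perp}$ have the same rank, $\rk(N\cap S)=\rk S$. Hence any two non-zero submodules intersect, and the irreducible one has rank $\rk S$.
\end{proof}

\section{Irreducible Verma modules}
In this section $W$ is an irreducible $\g$-module, $W^+\subset W$ is the common kernel of the $b_{ij}$, and $\Delta=d_1d_2d_3d_4=d_4d_3d_2d_1$.

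\begin{lemma}\label{invariants}
The vectors of $M(W)$ killed by all closed $1$-forms make up the subspace $\Delta R\otimes W^+$. This subspace meets every non-zero submodule, and it is the $S(4)$-module induced from $W^+$.
\end{lemma}
\begin{proof}
The common kernel of the $d_i$ is $\Delta R\otimes W$. Closed forms anticommute with the $d_i$, and their brackets with the $\de_i$ are again closed. Therefore $b_{ij}\Delta pw=\Delta p\,b_{ij}w$ for $p\in R$ and $w\in W$, and all closed forms kill $\Delta R\otimes W^+$. This proves the first claim.

Starting from a non-zero vector and applying suitable $d_i$, and then suitable $b_{ij}$, we reach a non-zero vector of $\Delta R\otimes W^+$. Finally, $S(4)$ normalizes the closed forms, so it preserves $\Delta R\otimes W^+$. Its positive part kills $\Delta W^+$ for reasons of degree.
\end{proof}

\begin{lemma}\label{descent}
Let $z\in W$ be primitive of weight $(a,b,c)$, and let $z_j=d_j\cdots d_1z\in M(W)$.
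\begin{itemize}
\item[a)] There are $\omega_1,\dots,\omega_4\in L_1$ such that
\begin{align*}
\omega_4z_4&=(a+b)z_3,&\omega_3z_3&=(a+b+c+1)z_2,\\
\omega_2z_2&=(a+b+c+1)z_1,&\omega_1z_1&=(b+c)z.
\end{align*}
\item[b)] Let $(a,b,c)=(0,1,0)$. Identify $U(\slq)z$ with $\Lambda^2V$ so that $z=x_1\wedge x_2$, and let $u=\sum_j\de_j\otimes(x_1\wedge x_j)$. Then $(x_2^2d_1)\Delta u=\Delta a_{12}z$, and $a_{12}z$ is zero or primitive of weight $(0,2,0)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $\{j,k,l,m\}=\{1,2,3,4\}$ and $\omega=x_kx_ld_m$. By \eqref{withd},
\[
[\omega,d_j]=\pm(x_k\de_k-x_l\de_l),\qquad [\omega,d_i]\in\C x_i\de_j\quad(i\neq j).
\]
For $i<j$ the element $x_i\de_j$ commutes with $d_1,\dots,d_{j-1}$ and kills $z$. Hence $\omega z_{j-1}=0$, where $z_0=z$, and $\omega z_j=\pm(x_k\de_k-x_l\de_l)z_{j-1}$. For $j=4,3,2,1$ take $(k,l)=(1,3),(1,4),(1,4),(2,4)$ respectively.

b) Let $\omega=x_2^2d_1$. It anticommutes with $d_1$ and $d_2$, while $[\omega,d_3]\in\C x_2\de_4$ and $[\omega,d_4]\in\C x_2\de_3$. The last two elements kill the highest weight vector $u$, and $d_1d_2[x_2\de_4,d_4]=0$. So $\omega\Delta u=\Delta\omega u$, and
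\[
\omega u=-2(x_2d_1)z=(a_{12}-b_{12})z=a_{12}z.
\]
The element $[b_{ij},a_{12}]=2b_{ij}\wedge d_1\wedge d_2$ lies in $\slq$ and involves only $\de_3$ and $\de_4$, so it kills $z$. This gives the last claim.
\end{proof}

\begin{theorem}\label{generic}
\begin{itemize}
\item[a)] Every Verma module other than $M_t(a)$ $(a\geq1)$, $M'_t(a)$ $(a\geq2)$ and $M_0(0)$ is irreducible.
\item[b)] For $a\geq2$, every non-zero submodule of $M_t(a)$ contains $d_1z$, where $z$ is the primitive vector of $W_t(a,0,0)$.
\end{itemize}
\end{theorem}
\begin{proof}
In both cases $W=W_t(a,b,c)$, where $(a,b,c)$ is neither zero nor fundamental. Let $N\subset M(W)$ be a non-zero submodule. By Lemma \ref{invariants}, $N$ contains a homogeneous $\slq$-highest weight vector of $\Delta R\otimes W^+$ which is killed by $S(4)\cap L_{>0}$. By Proposition \ref{gmod}a) and Theorem \ref{rudakov}b), there are two possibilities. Either this vector is $\Delta z$ with $z$ primitive, or $W=W_t(0,2,0)$ and it is a vector $\Delta u$ as in Lemma \ref{descent}b). In the second case $N$ contains $\Delta a_{12}z$, and $a_{12}z$ is primitive by Proposition \ref{gmod}a).

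So $N$ always contains $\Delta z$ for a primitive vector $z$. Its weight is $(a,b,c)$, or else $(0,b-1,0)$ with $b\geq2$. In case a) the four scalars in Lemma \ref{descent}a) are non-zero, so $z\in N$ and $N=M(W)$. In case b) the first three are non-zero, so $d_1z\in N$.
\end{proof}

\section{The two infinite series}
Let $\p\subset\g$ be the stabilizer of the line $\C d_1$. By \eqref{withd} it is spanned by the $x_i\de_j$ with $i=1$ or $j\neq1$, all the $b_{ij}$, and the $a_{1j}$. Let $\mathfrak k\subset\p$ be the sum of $\p_{\bar1}$ and the space of traceless elements of $\glq$ with no $\de_1$-component. We have
\[
[b_{ij},b_{kl}]=[a_{1j},a_{1k}]=0,\qquad [b_{ij},a_{1k}]=2b_{ij}\wedge d_1\wedge d_k\in\mathfrak k.
\]
Hence $[\p,\p]\subset\mathfrak k$. Let $\theta_{a,t}$ be the character of $\p$ which vanishes on $\mathfrak k$ and takes the values $a$ on $x_1\de_1-x_2\de_2$ and $t$ on $C$. Then $\p$ acts on $\C d_1$ by $\theta_{1,-1}$. Again by \eqref{withd},
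\begin{equation}\label{key}
[L_1,d_1]\subset\mathfrak k.
\end{equation}
It follows that $\q=\C d_1\oplus\p\oplus L_{>0}$ is a subalgebra of $L$, and that $\theta_{a,t}$ extends by zero to a character of $\q$.

For $a\geq2$ we put
\begin{align*}
\gamma_t(a)&=vq^t\big(F(a-1,0,0)+F(a-2,1,0)q^{-1}+F(a-2,0,1)q^{-2}+F(a-2,0,0)q^{-3}\big),\\
\gamma'_t(a)&=vq^t\big(F(0,0,a-1)+F(1,0,a-1)q^{-1}+F(0,1,a-1)q^{-2}+F(0,0,a)q^{-3}\big).
\end{align*}
Thus $\gamma'_t(a)=q^{-4}\gamma_{-t-1}(a+1)^*$. The four modules in $\gamma_t(a)$ are the Schur modules of the hooks $(a-1,1^j)$, $0\leq j\leq3$. So Pieri's rule gives
\begin{equation}\label{pieri}
\gamma_t(a)+\gamma_{t-1}(a+1)=vq^t\,S^{a-1}V\sum_{j=0}^4\Lambda^jV\,q^{-j}.
\end{equation}

\begin{lemma}\label{bound}
Let $a\geq1$.
\begin{itemize}
\item[a)] If a finite-dimensional $\g$-module is generated by a $\p$-eigenvector of weight $\theta_{a,t}$, then its character is at most $vq^tS^{a-1}V$.
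\item[b)] Let $X\in\P$ be generated by a $\q$-eigenvector $z$ of weight $\theta_{a,t}$. If $a\geq2$, then $\ch(X/\m X)\leq\gamma_t(a)$. If $a=1$, then
\[
\ch(X/\m X)\leq q^t\big(V+V^*+(\Lambda^2V+1)q^{-1}+V^*q^{-2}+q^{-3}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
We begin with b). Filter $X$ by the $L_{\bar0}$-submodules generated by products of at most $r$ odd elements applied to $z$. The $r$-th quotient is generated by an image of the $\q_{\bar0}$-module $\Lambda^r(L_{\bar1}/\q_{\bar1})\otimes\theta_{a,t}$. Since $L_{\bar0}=\langle\de_i\rangle+\glq+\q_{\bar0}$, the $\glq$-module $X/\m X$ is filtered by quotients of generalized Verma modules, one for each $\p_{\bar0}$-composition factor of $\Lambda(L_{\bar1}/\q_{\bar1})\otimes\theta_{a,t}$. Such a quotient is finite-dimensional. So it is zero or irreducible, and it is zero if the highest weight is not dominant.

The space $L_{\bar1}/\q_{\bar1}$ has basis $d_2,d_3,d_4,a_{23},a_{24},a_{34}$. Put $U=\langle x_2,x_3,x_4\rangle$. The composition factors in question are the $\mathfrak{gl}(U)$-constituents of $\Lambda^jU\otimes\Lambda^k(\Lambda^2U)$, and $C$ acts on them as $t-j$. The highest weights of the modules $\Lambda^k(\Lambda^2U)$ are
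\begin{equation}\label{four}
(0,0,0),\quad(1,1,0),\quad(2,1,1),\quad(2,2,2).
\end{equation}
So a constituent has highest weight $(\mu_2,\mu_3,\mu_4)$ with $\mu_2\leq3$. The corresponding weight of $\slq$ is given by the quadruple $\mu=(a,\mu_2,\mu_3,\mu_4)$, and it is dominant exactly when $\mu_2\leq a$.

If $a=1$, the dominant constituents are the four with $k=0$, the one with $(j,k)=(0,1)$, and the constituent $(1,1,1)$ for $(j,k)=(1,1)$. They give the stated bound.

Let $a\geq2$, and write characters in variables $y_1,\dots,y_4$ with $y_1y_2y_3y_4=1$. If $\mu$ is not dominant, then $\mu_2=a+1$, so the Schur function $s_\mu$ given by Weyl's formula vanishes. Hence the bound is $\sum s_\mu$, taken over all constituents. The linear map which sends the irreducible Levi character of highest weight $\mu$ to $s_\mu$ commutes with multiplication by symmetric functions. We must apply it to
\[
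q^ty_1^a\prod_{2\leq i<l}(1+y_iy_l)\prod_{i\geq2}(1+y_iq^{-1})=vq^t\,y_1^{a-1}\prod_{i\geq2}(1+y_iq^{-1}).
\]
The result is $vq^t\sum_{j=0}^3s_{(a-1,1^j)}q^{-j}=\gamma_t(a)$.

The proof of a) is the same, with $\g$ and $\p$ in place of $L$ and $\q$. Only the weights \eqref{four} occur. They give $F(a,0,0)+F(a-1,0,1)+F(a-2,1,0)+F(a-2,0,0)$, with the last two terms absent if $a=1$. This sum is $v\,S^{a-1}V$.
\end{proof}

For $a\geq1$ let $E_t(a)=W_t(a,0,0)$, except that $E_0(2)=\g$ is the adjoint module. In all cases $\ch E_t(a)=vq^tS^{a-1}V$, and $E_t(a)$ is generated by a primitive vector $z$ of weight $(a,0,0)$. For $E_0(2)$ this vector is $b_{11}$. The module $F(a,1,0)$ does not occur in $E_t(a)$, so $a_{12}z=0$. Applying $x_j\de_2$ gives $a_{1j}z=0$. Hence $z$ is a $\p$-eigenvector of weight $\theta_{a,t}$.

If $z'$ is such an eigenvector in another finite-dimensional $\g$-module, then Lemma \ref{bound}a), applied to the module generated by $(z,z')$, shows that $z\mapsto z'$ extends to a morphism from $E_t(a)$.

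Let $\tilde M_t(a)=M(E_t(a))$. This is $M_t(a)$, except that there is an exact sequence
\begin{equation}\label{adjoint}
0\to M_0(0)\to\tilde M_0(2)\to M_0(2)\to0.
\end{equation}
By \eqref{key}, the vector $d_1z\in\tilde M_t(a)$ is killed by $L_{>0}$. It is a $\p$-eigenvector of weight $\theta_{a+1,t-1}$. We obtain non-zero morphisms
\[
\varphi:\tilde M_{t-1}(a+1)\to\tilde M_t(a),\qquad z\mapsto d_1z\qquad(a\geq1),
\]
and $\varphi^2=0$ because $d_1^2=0$. Let $Q_t(a)=\tilde M_t(a)/\operatorname{Im}\varphi$. Lemma \ref{bound}b) applies to this module.

\begin{lemma}\label{div}
The morphism $\varphi:\tilde M_0(2)\to M_1(1)$ is injective on $E_0(2)$ and on $M_0(0)$.
\end{lemma}
\begin{proof}
We have $W_1(1,0,0)=L_{-1}^*$, with primitive vector $\de_1^*$. So the component of degree $0$ of $M_1(1)$ is $L_{-1}\otimes L_{-1}^*=\operatorname{End}L_{-1}$. The element $b_{11}$ acts on $L_{-1}$ as a non-zero multiple of $d_1\otimes\de_1^*$. Hence the restriction of $\varphi$ to $\g$ is, up to a scalar, the faithful action of $\g$ on $L_{-1}$. In particular $\varphi(C)$ is a non-zero multiple of the identity. For $w\in U(L_{-1})$, the coefficient of $\de_1^*$ in $w\varphi(C)$ is therefore a non-zero multiple of $w\de_1$.
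\end{proof}

\begin{proposition}\label{series}
Let $a\geq2$. Then $Q_t(a)$ is free over $R$, $\chi(Q_t(a))=\gamma_t(a)$, and $\varphi$ induces an exact sequence
\begin{equation}\label{ses}
0\to Q_{t-1}(a+1)\to\tilde M_t(a)\to Q_t(a)\to0.
\end{equation}
For $a\geq3$ we have $Q_t(a)=I_t(a)$.
\end{proposition}
\begin{proof}
The image of $\varphi$ in $\tilde M_t(a)$ is a quotient of $Q_{t-1}(a+1)$. By Lemma \ref{bound}b), \eqref{pieri} and \eqref{chiM},
\[
\ch\tilde M_t(a)\leq\ch Q_t(a)+\ch Q_{t-1}(a+1)\leq\ch R\cdot\big(\gamma_t(a)+\gamma_{t-1}(a+1)\big)=\ch\tilde M_t(a).
\]
So equality holds throughout, which proves the first assertions.

If $(a,t)\neq(2,0)$, then $Q_{t-1}(a+1)$ is the submodule of $M_t(a)$ generated by $d_1z$. This is irreducible by Theorem \ref{generic}b). If $(a,t)=(2,0)$, then $Q_{-1}(3)$ meets $M_0(0)$ trivially, by Lemma \ref{div} and $\varphi^2=0$. So it embeds in $M_0(2)$, and the same argument applies.
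\end{proof}

For $a\geq2$ let $Q'_t(a)=I_{-t-1}(a+1)^\vee$. It is free over $R$, with $\chi(Q'_t(a))=\gamma'_t(a)$. The sequence \eqref{ses} splits over $R$, so its dual is exact:
\begin{equation}\label{dualses}
0\to Q_{-t}(a)^\vee\to M(E_{-t}(a)^*)\to Q'_t(a)\to0.
\end{equation}
For $a\geq3$ the first term is $Q'_{t-1}(a-1)$.

\begin{proposition}\label{dualseries}
If $(a,t)\neq(2,0)$, then $Q'_t(a)=I'_t(a)$. The module $Q'_0(2)$ has two composition factors, $I'_0(2)$ and $\C$.
\end{proposition}
\begin{proof}
For a submodule $N\subset Q'_t(a)$, the submodule $N^\perp$ of $I_{-t-1}(a+1)$ is zero or everything. So $N$ has full rank or rank $0$, and $Q'_t(a)$ has exactly one non-trivial composition factor. Its component of highest degree is $E_{-t}(a)^*$. Hence this factor is $I'_t(a)$, and $\C$ is a factor when $(a,t)=(2,0)$. The trivial $\slq$-module occurs in $\gamma'_t(a)$ only for $a=2$, and then once, with $q^t$. Now apply Lemma \ref{test}.
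\end{proof}

By Weyl's dimension formula,
\begin{equation}\label{rank}
\rk I_t(a)=\rk I'_t(a-1)=\tfrac83(2a+1)(2a^2+2a-3)\geq392\qquad(a\geq3).
\end{equation}
The Verma modules in Theorem \ref{generic}a) have rank at least $16\dim F(a,b,c)\geq240$. We conclude:

\begin{corollary}\label{small}
If $\rk X\leq128$, then every composition factor of $X$ is $\C$, $A_s$ or $B_s$ for some $s$.
\end{corollary}

\section{The modules of small rank}
Put
\[
\alpha_t=vq^t,\qquad\beta_t=vq^t\big(V+\Lambda^2V\,q^{-1}+V^*q^{-2}\big).
\]
Then $\gamma_t(2)=\beta_t+\alpha_{t-3}$ and, by \eqref{chiM},
\begin{equation}\label{chi01}
\chi(M_0(0))=\varepsilon+\alpha_{-1}+\alpha_{-3},\qquad\chi(M_t(1))=\alpha_t+\beta_{t-1}+\alpha_{t-4}.
\end{equation}

\begin{proposition}\label{A}
\begin{itemize}
\item[a)] $\chi(A_t)=\alpha_t$ for all $t$, and $A_t$ is free over $R$ for $t\neq-1,-3$.
\item[b)] $M_0(0)$ has a unique composition series. Its factors, from head to socle, are $\C$, $A_{-1}$, $A_{-3}$.
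\item[c)] $Q_t(1)=A_t$ for $t\neq-1$, and $Q_{-1}(1)\cong\Rad M_0(0)$.
\end{itemize}
\end{proposition}
\begin{proof}
First let $t\neq-1,-3$, and write $Q=Q_t(1)$. The $W(4)$-modules $N(V,t)$ and $N(V^*,t)$ are irreducible, so the $W(4)$-submodule $RQ_t$ of $Q$ is their direct sum. In particular its component of degree $t-1$ has dimension $32$.

On the other hand, $\varphi$ is injective on the $32$-dimensional module $E_{t-1}(2)$. This holds by irreducibility if $t\neq1$, and by Lemma \ref{div} if $t=1$. So $\dim Q_{t-1}=64-32=32$. Hence $L_{-1}Q_t\subset RQ_t$, and therefore $Q=RQ_t$. Every non-zero $W(4)$-submodule of $Q$ meets $Q_t$. Thus $Q=A_t$, and a) holds for these $t$.

The radical of $M_t(1)$ in degree $t-j$ is the kernel of the natural map from $M_t(1)_{t-j}$ to $\Hom(U(L_{>0})_j,W_t(1,0,0))$. So each weight multiplicity of $A_t$ is the rank of a matrix depending polynomially on $t$. Such a rank can only drop at special values. Hence $\ch A_t\leq\alpha_t\ch R$ for all $t$.

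By Corollary \ref{small} and Lemma \ref{test}, the only possible factors of $M_0(0)$ are $\C$, $A_{-1}$ and $A_{-3}$, each at most once. By \eqref{chi01} all three occur, and $\chi(A_t)=\alpha_t$ also for $t=-1,-3$. The radical of $M_0(0)$ is generated by $L_{-1}$, so it is a quotient of $M_{-1}(1)$. This proves b). The radical is even a quotient of $Q_{-1}(1)$, since $d_1^2=0$.

Finally, apply Lemma \ref{test} to the bound of Lemma \ref{bound}b) for $a=1$. It shows that $Q_{-3}(1)$ has the single factor $A_{-3}$, and that $Q_{-1}(1)$ has at most the factors $A_{-1}$ and $A_{-3}$, once each. This completes c).
\end{proof}

We define sets $\Sigma_t$ of irreducible modules by
\[
\Sigma_2=\{\C\},\qquad\Sigma_0=\{\C,A_{-1}\},\qquad\Sigma_{-2}=\{A_{-3}\},\qquad\Sigma_t=\emptyset\ \text{ otherwise}.
\]

\begin{proposition}\label{M1}
The composition factors of $M_t(1)$ are $A_t$, $B_{t-1}$, $A_{t-4}$ and the members of $\Sigma_{t-1}$, each with multiplicity one. The socle of $M_t(1)$ is $A_{t-4}$. There is a morphism $M_0(0)\to M_3(1)$ whose image has the factors $\C$ and $A_{-1}$.
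\end{proposition}
\begin{proof}
Consider the modules $v\,\Lambda^jV$, $0\leq j\leq4$. Each of $V$ and $V^*$ occurs in them for $j=0,2,4$, the module $S^2V$ occurs for $j=1$, and the trivial module occurs for $j=1,3$. All these multiplicities are one. By Corollary \ref{small} and Lemma \ref{test}, the possible factors of $M_t(1)$ are therefore $A_t$, $B_{t-1}$, $A_{t-2}$, $A_{t-4}$ and, for $t=1,3$ only, $\C$. Each occurs at most once. The head is $A_t$, and $B_{t-1}$ occurs because $\varphi\neq0$.

Next we show that $A_{t-4}$ is a submodule, and hence the socle by Corollary \ref{socle}.
\begin{itemize}
\item Let $t\neq1,3$. Then $A_{-t}$ is free, and the submodule $A_{-t}^\vee$ of $M_t(1)$ is free with $\chi=\alpha_{t-4}$. By Lemma \ref{test} it is $A_{t-4}$.
\item Let $t=1$. By Lemma \ref{div}, $M_0(0)\subset M_1(1)$. So $A_{-3}$ is a submodule, and $\C$ and $A_{-1}$ are factors.
\item Let $t=3$. The socle of $M_0(0)$ is the image of a morphism $M_{-3}(1)\to M_0(0)$. The dual morphism $M_0(0)\to M_3(1)$ also has an image of rank $8$. By Proposition \ref{A}b) this image has head $\C$ and socle $A_{-1}$.
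\end{itemize}
By Proposition \ref{A}c), $A_{-3}$ is a factor of $M_{-1}(1)$.

It remains to show that $A_{t-2}$ does not occur if $t\neq\pm1$. For such $t$ the radical $Y_t$ of $M_t(1)$ has rank $120$, and it is a quotient of $M_{t-1}(2)$ by Proposition \ref{A}c). So it has a unique maximal submodule $Y'_t$, with $Y_t/Y'_t=B_{t-1}$. The rank of $Y'_t$ is $16$ if $A_{t-2}$ occurs and $8$ otherwise. All this holds for $-t$ as well.

Now $(Y'_t)^\perp$ is a proper submodule of $M_{-t}(1)$ of rank at least $112$. So it is contained in $Y_{-t}$ but not in $Y'_{-t}$, and hence it equals $Y_{-t}$. Therefore $\rk Y'_t=128-120=8$.
\end{proof}

\section{Characters, morphisms and homology}
By Theorem \ref{generic}a), the character of an irreducible module other than $\C$, $I_t(a)$ and $I'_t(a)$ is given by \eqref{chiM}, where $\ch W$ is known from \cite{S}. The next theorem supplies all the remaining characters.

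\begin{theorem}\label{characters}
The characters $\ch X=\chi(X)/\varepsilon$ of the modules $A_t=I_t(1)$, $B_t=I_t(2)$, $I_t(a)$ and $I'_t(a)$ are given by
\begin{align*}
\chi(A_t)&=\alpha_t,&
\chi(B_t)&=\beta_t\quad(t\neq0,\pm2),\\
\chi(I_t(a))&=\gamma_t(a)\quad(a\geq3),&
\chi(B_2)&=\beta_2-\varepsilon,\\
\chi(I'_t(a))&=\gamma'_t(a)\quad((a,t)\neq(2,0)),&
\chi(B_0)&=\beta_0-\alpha_{-1}-\varepsilon,\\
\chi(I'_0(2))&=\gamma'_0(2)-\varepsilon,&
\chi(B_{-2})&=\beta_{-2}-\alpha_{-3}.
\end{align*}
The rank of $A_t$ is $8$. The rank of $B_t$ is $104$ for $t=0,-2$ and $112$ otherwise. The other ranks are given by \eqref{rank}.
\end{theorem}
\begin{proof}
The left column is contained in Propositions \ref{A}, \ref{series} and \ref{dualseries}. The right column follows from Proposition \ref{M1} and \eqref{chi01}.
\end{proof}

\begin{theorem}\label{factors}
The degenerate Verma modules over $E(4,4)$ and their composition factors are those in Table \ref{table}. All multiplicities are one, and all socles are irreducible.
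\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Verma module&head&other factors&socle\\ \hline\hline
$M_t(a)$, $a\geq3$&$I_t(a)$&none&$I_{t-1}(a+1)$\\ \hline
$M_t(2)$, $t\neq0$&$B_t$&$\Sigma_t$, $A_{t-3}$&$I_{t-1}(3)$\\ \hline
$M_0(2)$&$B_0$&none&$I_{-1}(3)$\\ \hline
$M_t(1)$&$A_t$&$B_{t-1}$, $\Sigma_{t-1}$&$A_{t-4}$\\ \hline
$M_0(0)$&$\C$&$A_{-1}$&$A_{-3}$\\ \hline
$M'_0(2)$&$I'_0(2)$&none&$B_{-2}$\\ \hline
$M'_t(2)$, $t\neq0$&$I'_t(2)$&$A_{t-1}$, $\Sigma_{t-2}$&$B_{t-2}$\\ \hline
$M'_1(3)$&$I'_1(3)$&$\C$&$I'_0(2)$\\ \hline
$M'_t(a)$, $a\geq3$, $(a,t)\neq(3,1)$&$I'_t(a)$&none&$I'_{t-1}(a-1)$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Composition factors of the degenerate Verma modules.}\label{table}
\end{table}

\begin{proof}
By Theorem \ref{generic}a) no other Verma module is degenerate. The rows for $M_t(1)$ and $M_0(0)$ are Propositions \ref{M1} and \ref{A}b).

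The modules $Q_t(2)$ and $Q_{-t}(2)^\vee$ have rank $120$, so their factors are among $\C$, $A_s$ and $B_s$. The characters of these irreducible modules are linearly independent. Indeed, the coefficients of the highest powers of $q$ in them are $1$, $v$, and $vV$ or $vV-1$. We have
\[
\chi(Q_t(2))=\beta_t+\alpha_{t-3},\qquad\chi(Q_{-t}(2)^\vee)=\alpha_{t-1}+\beta_{t-2}.
\]
By Theorem \ref{characters}, the factors of $Q_t(2)$ are therefore $B_t$, $\Sigma_t$, $A_{t-3}$, and those of $Q_{-t}(2)^\vee$ are $A_{t-1}$, $B_{t-2}$, $\Sigma_{t-2}$.

The sequences \eqref{ses} and \eqref{dualses} now give the factors of all modules $\tilde M_t(a)$ and of their duals. Removing the factors of $M_0(0)$ from those of $M(\g)$ and $M(\g^*)$, we obtain the factors of $M_0(2)$ and $M'_0(2)$.

For $a\geq2$ the socle of $M_t(a)$ is generated by $d_1z$, by Theorem \ref{generic}b). The socle of $M'_t(a)$ has the rank of $I_{-t}(a)$, by Corollary \ref{socle}, and only one factor has this rank.
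\end{proof}

\begin{theorem}\label{morphisms}
Up to scalars, the non-zero morphisms between Verma modules which are not isomorphisms are the following.
\begin{itemize}
\item[a)] For each degenerate Verma module $M$, a morphism onto the socle of $M$ from the Verma module with this head.
\item[b)] $\varphi:M_{t-1}(2)\to M_t(1)$ for $t\neq1$. Its cokernel is $A_t$ if $t\neq-1$, and has the factors $A_{-1}$, $A_{-3}$ if $t=-1$.
\item[c)] $M_{t-1}(1)\to M'_t(2)$ for $t\neq0$. Its image has the factors $A_{t-1}$, $B_{t-2}$.
\item[d)] An embedding $M_0(0)\to M_1(1)$; a morphism $M_0(0)\to M_3(1)$, whose image has the factors $\C$, $A_{-1}$; and morphisms from $M_{-1}(1)$ to $M_0(0)$ and to $M_1(1)$, whose images have the factors $A_{-1}$, $A_{-3}$.
\end{itemize}
\end{theorem}
\begin{proof}
The morphisms a) exist by Theorem \ref{factors}. The statements in b) and d) follow from Lemma \ref{div} and Propositions \ref{A} and \ref{M1}. The morphisms c) are dual to the morphisms b).

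Let $f$ be a morphism of type c). Its image has the head $A_{t-1}$ of the source and the socle $B_{t-2}$ of the target among its factors. The only other factors common to source and target are those in $\Sigma_{t-2}$, for $t=2,4$. They lie in the image of $M_0(0)\to M_{t-1}(1)$. This image is killed by $f$, because the socle of the target is not a factor of $M_0(0)$.

Conversely, let $f:M'\to M$ be non-zero and not an isomorphism. Then $M$ is degenerate, the head $H$ of $M'$ is a factor of $\Rad M$, and the socle of $M$ is a factor of $M'$. If $H$ is the socle of $M$, we are in case a). Otherwise $H$ is in the third column of Table \ref{table}, and we go through the rows.
\begin{itemize}
\item If $M=M_t(2)$ or $M=M'_1(3)$, then $\rk M'\leq128$, while the socle of $M$ has rank $392$. This is impossible.
\item If $M=M_0(0)$, we get a morphism in d).
\item If $M=M_t(1)$, we get b) and the other morphisms in d). Two candidates remain, $M_0(2)\to M_1(1)$ and $M_{-3}(1)\to M_{-1}(1)$. In both, the socle of the target is not a factor of the source.
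\item If $M=M'_t(2)$, the choice $H=A_{t-1}$ gives c). If $H\in\Sigma_{t-2}$, then $B_{t-2}$ is not a factor of $M'$.
\end{itemize}
Finally, $H$ occurs once in $M$ and has only scalar endomorphisms. So $f$ is unique up to a scalar.
\end{proof}

Since the Verma modules are multiplicity-free, Theorems \ref{factors} and \ref{morphisms} give the homology of any complex of them. At a term $M$, its factors are those factors of $M$ which occur neither in the image of the incoming map nor in that of the outgoing map. Here the homology modules are described by their composition factors.

We spell out the result for the following bilateral complexes, in which $t\in\C$ and all maps are non-zero:
\begin{align*}
\mathcal D_t&:\ \cdots\to M_{t-3}(3)\to M_{t-2}(2)\xrightarrow{2}M'_t(2)\to M'_{t+1}(3)\to\cdots,\\
\mathcal E_t&:\ \cdots\to M_{t-2}(3)\to M_{t-1}(2)\to M_t(1)\xrightarrow{4}M_{t+4}(1)\to M'_{t+5}(2)\to M'_{t+6}(3)\to\cdots,\\
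\mathcal F&:\ \cdots\to M_{-4}(2)\to M_{-3}(1)\xrightarrow{3}M_0(0)\xrightarrow{3}M_3(1)\to M'_4(2)\to M'_5(3)\to\cdots.
\end{align*}
For $\mathcal E_t$ we require $t\neq1,-5$. The numbers over the arrows are the degrees, and the unmarked arrows have degree $1$. By Theorem \ref{morphisms}, consecutive images have no common factor, so these are indeed complexes.

\begin{theorem}\label{homology}
\begin{itemize}
\item[a)] The homology of $\mathcal D_t$ has the following factors, and it vanishes at all other terms.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
&\text{at }M_{t-2}(2)&\text{at }M'_t(2)&\text{at }M'_{t+1}(3)\\ \hline\hline
t\neq0,2,4&A_{t-5}&A_{t-1}&0\\ \hline
t=0&A_{-3},\ A_{-5}&0&\C\\ \hline
t=2&0&A_1,\ \C,\ A_{-1}&0\\ \hline
t=4&\C,\ A_{-1}&A_3,\ \C&0\\ \hline
\end{array}
\]
\item[b)] The complex $\mathcal E_t$ is exact for $t\neq-1,-3$. The homology of $\mathcal E_{-1}$ is $A_{-3}$ at $M_{-2}(2)$ and at $M_{-1}(1)$, and $\C$ at $M_3(1)$ and at $M'_4(2)$. The homology of $\mathcal E_{-3}$ has the factors $\C$, $A_{-1}$ at $M_1(1)$ and at $M'_2(2)$. Both are exact elsewhere.
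\item[c)] The complex $\mathcal F$ is exact except at $M'_4(2)$, where its homology is $\C$.
\end{itemize}
\end{theorem}
\begin{proof}
Every map of $\mathcal D_t$ is of type a) in Theorem \ref{morphisms}. So the homology at a term $M$ is the quotient of $\Rad M$ by the socle, and its factors are those in the third column of Table \ref{table}. This proves a).

The same reasoning gives exactness of $\mathcal E_t$ at the terms $M_s(a)$ and $M'_s(a)$ with $a\geq3$, since $M'_1(3)$ does not appear. The image of $M_{t-1}(2)\to M_t(1)$ has the factors $B_{t-1}$, $\Sigma_{t-1}$, $A_{t-4}$, except that $A_{-3}$ is missing when $t=-1$. So the homology at each of $M_{t-1}(2)$ and $M_t(1)$ is zero for $t\neq-1$, and is $A_{-3}$ for $t=-1$. The image of $M_{t+4}(1)\to M'_{t+5}(2)$ has the factors $A_{t+4}$ and $B_{t+3}$. So the homology at each of these two terms has the factors $\Sigma_{t+3}$. This proves b).

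The complex $\mathcal F$ agrees with $\mathcal E_{-3}$ to the left of $M_0(0)$, and with $\mathcal E_{-1}$ to the right of it. The two maps of degree $3$ have images with factors $A_{-3}$ and $\C$, $A_{-1}$ respectively. This gives exactness at $M_{-3}(1)$, $M_0(0)$ and $M_3(1)$, and c) follows.
\end{proof}

\begin{remark}\em
The module $A_1$ is the continuous dual of $L$, and $\varphi$ maps $Q_0(2)$ onto $\Rad M_1(1)$. This map is bijective, as the characters agree. Hence
\[
\cdots\to M_{-2}(4)\to M_{-1}(3)\to M(\g)\to M_1(1)\to L^*\to0
\]
is a resolution of the coadjoint module, in which all maps between induced modules have degree $1$.
\end{remark}

\section{The Lie superalgebra $E(4,4)$ as an $E(1,6)$-module}
In this section $i,j,k$ run over $2,3,4$. Let $\mathfrak s\cong\slq$ be the Lie algebra of projective vector fields, spanned by $\de_i$, $x_i\de_j$ and $x_i\sum_kx_k\de_k$. By \cite{CCK4}, the subspace
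\[
\e=\C[[x_1]]\big(\C\de_1+\mathfrak s+\langle d_1,\ x_id_1,\ x_ix_jd_1\rangle+\langle d_i,\ x_id_j-x_jd_i\rangle\big)
\]
is a subalgebra of $L$ isomorphic to $E(1,6)$.

\begin{theorem}\label{branching}
The only closed $\e$-submodules of $L$ are $0$, $\e$ and $L$. Thus $E(4,4)$ is a non-split extension of an irreducible $E(1,6)$-module by the adjoint module, and $E(1,6)$ is a maximal closed subalgebra of $E(4,4)$.
\end{theorem}
\begin{proof}
Let $N\neq0$ be a closed $\e$-submodule. Since $\e$ contains $C$ and $L_{-1}$, the submodule $N$ is graded and meets $L_{-1}$. As $\e$ is simple, $N\supset\e$.

Let $\mathcal O=\C[[x_2,x_3,x_4]]$ and
\[
\Gamma_1=\mathcal O\de_1,\qquad\Gamma_2=\sum_j\mathcal O\de_j,\qquad\Gamma_3=\mathcal Od_1,\qquad\Gamma_4=\sum_j\mathcal Od_j.
\]
Then $L=\prod_{n,r}x_1^n\Gamma_r$ and $\e=\prod_{n,r}x_1^n(\Gamma_r\cap\e)$. Each $\Gamma_r$ is an $\mathfrak s$-module, dual to a generalized Verma module for the pair $(\slq,\mathfrak{gl}_3)$. The submodules $\Gamma_r\cap\e$ have dimensions $1$, $15$, $10$ and $6$.

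The module $\Gamma_1/\C\de_1\cong\mathcal O/\C$ is irreducible. Indeed, its homogeneous components are irreducible over $\mathfrak{gl}_3$, and they are linked by the operators $\de_i$ and $x_i\sum_kx_k\de_k$. By the translation principle \cite[Chapter 7]{H}, all four quotients $J_r=\Gamma_r/(\Gamma_r\cap\e)$ are irreducible, and they have distinct infinitesimal characters. So the spaces $x_1^nJ_r$ are pairwise non-isomorphic irreducible modules over $\mathfrak s\oplus\C x_1\de_1\subset\e$. Hence $N/\e$ is the product of some of them.

Applying $\de_1$ and $x_1^n\de_2$, we see that for each $r$ either all or none of the $x_1^nJ_r$ occur in $N/\e$. Now $\e$ contains $x_1\de_2$, $d_2$ and $d_4$, and
\begin{gather*}
[x_3^3\de_1,x_1\de_2]=x_3^3\de_2,\qquad[x_3^3\de_2,d_2]=3x_3^2d_3,\qquad[x_3^3d_2,d_4]=\pm3x_3^2\de_1,\\
[x_1\de_2,x_3^3d_2]=x_3^3d_1,\qquad[x_3^4d_1,d_2]=\pm4x_3^3\de_4.
\end{gather*}
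None of the right-hand sides lies in $\e$. So for the statements ``$J_r$ occurs in $N/\e$'' we have the implications $1\Rightarrow2\Rightarrow4\Rightarrow1$ and $4\Rightarrow3\Rightarrow2$. Therefore $N=\e$ or $N=L$.
\end{proof}

\end{document}
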